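\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Li}{\operatorname{Li}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title{A short proof of the asymptotic formula for the number of directions determined by $[n]\times[n]$ in $\F_p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. Martin, White, and Yip found an asymptotic formula for the number of directions determined by $[n]\times[n]\subset\F_p^2$. We give a short proof that lowers their error term to $O(p^{3/4}(\log p)^3)$ and applies equally to rectangles $[m]\times[n]$. The finite directions correspond to the points $t/p$ in a union of intervals centered at Farey fractions, and both the main term and the error term can be read off from a list of the endpoints of this union.
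\end{abstract}

\maketitle

\section{Introduction}

\subsection{The number of directions determined by a grid}

Let $p$ be a prime. The \emph{directions determined} by a set $X\subset\F_p^2$ are the slopes, taken in $\F_p\cup\{\infty\}$, of the lines that meet $X$ at least twice. If $|X|>p$, then all $p+1$ directions occur, because each parallel class has only $p$ lines. For smaller sets, R\'edei~\cite{Re} and Sz\H{o}nyi~\cite{Sz} proved that a noncollinear set determines at least $(|X|+3)/2$ directions, and Di~Benedetto, Solymosi, and White~\cite{DSW} roughly doubled this bound for Cartesian products.

Write $[n]=\{1,\dots,n\}$. For the grid $[n]\times[n]$, Martin, White, and Yip~\cite[Theorem~1.3]{MWY} obtained an asymptotic formula. It is expressed through the dilogarithm $\Li_2(x)=-\int_0^x t^{-1}\log(1-t)\,dt$ and the function
\begin{equation}\label{Ddef}
D(\lambda)=\begin{cases}
\frac{12}{\pi^2}\lambda^2, & 0\le\lambda\le\frac1{\sqrt2},\\[2pt]
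\frac{6}{\pi^2}\big(2\Li_2(\lambda^2)+\log^2(\lambda^2)+2(1-\lambda^2)(1-\log(\lambda^{-2}-1))\big)-1, & \frac1{\sqrt2}<\lambda<1,\\[2pt]
1, & \lambda\ge1.
\end{cases}
\end{equation}

\begin{theorem}[Martin/White/Yip]\label{old}
For every prime $p$ and positive integer $n$, the grid $[n]\times[n]\subset\F_p^2$ determines $D(n/\sqrt p)\,p+O\big(p^{3/4}(\log p)^{2^{3/2}+1}\big)$ directions.
\end{theorem}

We give a simpler proof of this theorem, in the following stronger form. All implied constants in this paper are absolute.

\begin{theorem}\label{main}
Let $p$ be a prime, and let $2\le m\le n$ be integers with $mn\le p$. Then $[m]\times[n]\subset\F_p^2$ determines
\[
D\bigg(\sqrt{\frac{mn}{p}}\bigg)p+O\big(n(\log m)^2+m^{3/2}(\log m)^3\big)
\]
directions. Consequently, for every positive integer $n$, the grid $[n]\times[n]$ determines
\[
D\bigg(\frac n{\sqrt p}\bigg)p+O\big(p^{3/4}(\log p)^3\big)
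\]
directions.
\end{theorem}

Since $3<2^{3/2}+1$, this contains Theorem~\ref{old}. The authors of~\cite{MWY} remark that their method should extend to rectangles, at the price of further complications. Here rectangles require no extra work.

The proof starts from the observation that $t\in\F_p$ is a direction exactly when $t/p$ lies within $\delta/q$ of a fraction $a/q$ with $q<m$, where $\delta=(n-\frac12)/p$. So we have to count equally spaced points in a union of intervals. The count is $p$ times the measure of the union, corrected by one value of the sawtooth function at each endpoint. We list the endpoints in Lemma~\ref{ends}. As $\delta$ grows, an endpoint attached to $a/q$ moves at speed $1/q$, so the list gives the derivative of the measure, and this derivative is asymptotic to an elementary function. The same list expresses the correction in terms of complete Kloosterman sums. Weil's bound for these sums, also used in~\cite{MWY}, is the only deep result that we quote.

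Several ingredients have a history. The measure of this union was studied by means of Farey fractions by Friedman and Niven~\cite{FN} and Kesten~\cite{Ke}. The limit in Proposition~\ref{measure} goes back to their work, although we prove what we need from scratch. Balazard and Martin~\cite{BM} used Farey fractions and Kloosterman sums to evaluate a related discrete average, that of the smallest denominator in the intervals $((j-1)/N,j/N]$. Str\"ombergsson and Venkatesh~\cite{SV} treated small solutions of linear congruences in a more general setting, through the equidistribution of Hecke points.

\subsection{The number of solutions to $ad+bc=p$}

Let $N(p,n)$ count the quadruples $(a,b,c,d)\in[n]^4$ with $ad+bc=p$. In~\cite{MWY}, Theorem~\ref{old} is deduced from an asymptotic formula for $N(p,n)$. For us the implication runs the other way, and we recover that formula with the smaller error term.

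\begin{cor}\label{bilinear}
Let $p$ be a prime, let $1\le n<\sqrt p$, and put $\lambda=n/\sqrt p$. Then
\[
N(p,n)=\bigg(\frac{12}{\pi^2}\lambda^2-D(\lambda)\bigg)p+O\big(p^{3/4}(\log p)^3\big).
\]
\end{cor}

The proof in~\cite{MWY} passes to $N(p,n)$ by inclusion--exclusion and then solves a linear equation for each coprime pair $(a,b)$ in a triangle. Its main term requires a comparison of double sums with double integrals, followed by the evaluation of those integrals. Its error term requires a Bernoulli polynomial identity, the Erd\H{o}s--Tur\'an inequality, incomplete Kloosterman sums, and the $\frac32$-moment of the divisor function. Chapman and Mudgal~\cite{CM} have since counted the solutions of $ad-bc=h$ in $[-n,n]^4$ for arbitrary $h\ge1$, with error $O_\varepsilon(n^{3/2+\varepsilon})$. They too solve a linear equation for each coprime pair, compare double sums with double integrals, and estimate incomplete Kloosterman sums. At the boundary value $n=\lfloor\sqrt p\rfloor$ the pigeonhole principle suffices, as Dhanda, Haynes, and Prasala~\cite{DHP} showed.

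Our proof of Theorem~\ref{main} uses neither the bilinear equation nor any double integral, and the dilogarithm appears only when we differentiate~\eqref{Ddef}. The sawtooth sum that we meet is close to the one in~\cite{MWY}. However, the shift by $\frac12$ in the choice of $\delta$ gives the sawtooth mean exactly zero modulo each $q$, so one finite Fourier expansion bounds the sum, without truncation or discrepancy theory.

\section{Reduction to a union of intervals}\label{reduction}

In this section we derive an exact formula for the number of directions. We fix $p$, $m$, and $n$ as in the first part of Theorem~\ref{main}, and set
\[
Q=m-1,\qquad \delta_0=\frac{n-\frac12}{p},\qquad\text{so that } 0<\delta_0<\frac1Q.
\]
We write $\psi(x)=x-\lfloor x\rfloor-\frac12$ for the sawtooth function and $\overline d$ for an inverse of $d$ modulo~$q$.

\begin{defn}
For $0<\delta<1/Q$, let
\[
U(\delta)=\bigcup_{q=1}^Q\ \bigcup_{a\in\Z}\bigg[\frac{a-\delta}q,\frac{a+\delta}q\bigg],
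\]
and let $M(\delta)$ be the measure of $U(\delta)\cap[0,1]$. For $q\in[Q]$, let
\[
I_q(\delta)=\{d\in\Z\colon Q<d\le Q+q,\ d<1/\delta,\ \gcd(d,q)=1\}.
\]
\end{defn}

The set $U(\delta)$ is closed and contains neighborhoods of $0$ and $1$. Its complement in $[0,1]$ therefore consists of finitely many disjoint open intervals, which we call \emph{gaps}. Let $B(\delta)$ be the set of points at which a gap begins. Since $U(\delta)$ is invariant under $x\mapsto1-x$, the gaps end at the points $1-\beta$ with $\beta\in B(\delta)$, in some order. Adding up their lengths gives
\begin{equation}\label{gaps}
1-M(\delta)=\sum_{\beta\in B(\delta)}(1-2\beta).
\end{equation}
The next lemma is a version of the classical rule for the successor of a Farey fraction.

\begin{lemma}\label{ends}
The elements of $B(\delta)$, listed without repetition, are the numbers $(a+\delta)/q$, where $q\in[Q]$, $d\in I_q(\delta)$, and $a$ is the integer with $0\le a<q$ and $a\equiv-\overline d\pmod q$.
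\end{lemma}

\begin{proof}
In the definition of $U(\delta)$ we may keep only the reduced fractions $a/q$, since reducing a fraction enlarges its interval. Every gap thus begins at a point $\beta=(a+\delta)/q$ with $0\le a<q\le Q$ and $\gcd(a,q)=1$. Consider any point of this form. It lies in the interval of another reduced fraction $a'/q'$ if and only if
\[
(q'-q)\delta\le a'q-aq'\le(q'+q)\delta.
\]
The middle term is a nonzero integer, the left side lies in $(-1,1)$, and the right side is less than~$2$. So the condition says that $a'q-aq'=1$ and $(q+q')\delta\ge1$. When it holds, the left inequality is strict, and the other interval extends to the right of $\beta$.

Hence a gap begins at $\beta$ exactly when $\beta$ lies in no other interval, and in particular no element of $B(\delta)$ arises twice. This happens exactly when $(q+q')\delta<1$ for every $q'\in[Q]$ with $aq'\equiv-1\pmod q$. It suffices to test the largest such $q'$, for which $d=q+q'$ is the unique solution of $ad\equiv-1\pmod q$ in $(Q,Q+q]$. The condition is then $d\in I_q(\delta)$.
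\end{proof}

\begin{prop}\label{exact}
The grid $[m]\times[n]\subset\F_p^2$ determines exactly $1+pM(\delta_0)-2E$ directions, where
\[
E=\sum_{q=1}^Q\ \sum_{d\in I_q(\delta_0)}\psi\bigg(\frac{n-\frac12-p\overline d}{q}\bigg).
\]
\end{prop}

\begin{proof}
The direction $\infty$ always occurs. An integer $0\le t<p$ represents a direction if and only if $|qt-ap|\le n-1$ for some $q\in[Q]$ and $a\in\Z$. As $qt-ap$ is an integer, this is equivalent to $t/p\in U(\delta_0)$.

For $\beta=(a+\delta_0)/q\in B(\delta_0)$, the number $p\beta=(pa+n-\frac12)/q$ is not an integer, and so $\psi(p(1-\beta))=-\psi(p\beta)$. Moreover, a gap $(\beta,\gamma)$ contains
\[
\lfloor p\gamma\rfloor-\lfloor p\beta\rfloor=p(\gamma-\beta)+\psi(p\beta)-\psi(p\gamma)
\]
of the points $t/p$. Summing over the gaps, we find that the number of missing directions is
\[
p\big(1-M(\delta_0)\big)+2\sum_{\beta\in B(\delta_0)}\psi(p\beta).
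\]
The last sum is $E$ by Lemma~\ref{ends}, and subtracting from $p+1$ gives the result.
\end{proof}

We estimate $M$ in Section~\ref{mainterm} and $E$ in Section~\ref{errorterm}. Granting those estimates, we can prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{exact}, \ref{measure}, and~\ref{sawtooth}, the number of directions is
\[
D\big(\sqrt{Q\delta_0}\big)p+O\big(n(\log m)^2+m^{3/2}(\log m)^3\big).
\]
We have $Q\delta_0=mn/p+O(n/p)$, and $u\mapsto D(\sqrt u)$ is Lipschitz by Lemma~\ref{derivative}. This proves the first assertion. Taking $m=n$ gives the second for $2\le n\le\sqrt p$. The case $n=1$ is trivial, and for $n>\sqrt p$ all $p+1$ directions occur.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bilinear}]
We repeat the inclusion--exclusion of~\cite[Section~2]{MWY}. Apart from $0$ and $\infty$, the directions of $[n+1]\times[n+1]$ are the residues $\pm a/b$ with $a,b\in[n]$ coprime. There are $\frac6{\pi^2}n^2+O(n\log2n)$ such pairs $(a,b)$. Because $n^2<p$, distinct fractions of the same sign give distinct residues, and $a/b=-c/d$ in $\F_p$ if and only if $ad+bc=p$. This equation itself forces $\gcd(a,b)=\gcd(c,d)=1$. The number of directions is therefore $\frac{12}{\pi^2}n^2-N(p,n)+O(n\log 2n)$. Now apply Theorem~\ref{main}, using the Lipschitz property to replace $D((n+1)/\sqrt p)$ by $D(\lambda)$.
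\end{proof}

\section{Main term estimation}\label{mainterm}

We compute $M(\delta)$ from its derivative. The first step is to record the derivative that we expect. For $0<u<1$, define
\[
g(u)=\int_0^1\min\bigg\{1,\frac{u^{-1}-1}{x}\bigg\}\,dx,
\]
and note that $0\le g(u)\le1$.

\begin{lemma}\label{derivative}
For $0\le u\le1$ we have $D(\sqrt u)=\frac{12}{\pi^2}\int_0^u g(s)\,ds$. In particular, $u\mapsto D(\sqrt u)$ is Lipschitz on $[0,\infty)$.
\end{lemma}

\begin{proof}
Euler's values $\Li_2(\frac12)=\frac{\pi^2}{12}-\frac12\log^22$ and $\Li_2(1)=\frac{\pi^2}6$ show that $D$ is continuous, so it is enough to compare derivatives. Put $v=u^{-1}-1$. If $u<\frac12$, then $v>1$ and $g(u)=1$, as required. If $\frac12<u<1$, then $g(u)=v(1-\log v)$, while~\eqref{Ddef} gives
\[
\frac{\pi^2}{12}\,\frac{d}{du}D(\sqrt u)=-\frac{\log(1-u)}u+\frac{\log u}u+\log v+\frac1u-1=v(1-\log v).\qedhere
\]
\end{proof}

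\begin{prop}\label{measure}
For $0<\delta<1/Q$ we have $M(\delta)=D\big(\sqrt{Q\delta}\big)+O\big(\delta(\log m)^2\big)$.
\end{prop}

\begin{proof}
The function $M$ is continuous and tends to $0$ as $\delta\to0$. The sets $I_q(\delta)$ change at only finitely many values of $\delta$. Away from these values, equation~\eqref{gaps} and Lemma~\ref{ends} give
\[
M'(\delta)=2\sum_{q=1}^Q\frac{|I_q(\delta)|}q.
\]
Let $w(x)=\min\{1,(\delta^{-1}-Q)/x\}$, so that $\int_0^Qw(x)\,dx=Qg(Q\delta)$. The set $I_q(\delta)$ consists of the integers coprime to $q$ in an interval of length $qw(q)$. By M\"obius inversion,
\[
\frac{M'(\delta)}2=\sum_{q=1}^Q\frac1q\sum_{k\mid q}\mu(k)\bigg(\frac{qw(q)}k+O(1)\bigg)
=\sum_{k=1}^Q\frac{\mu(k)}k\sum_{j\le Q/k}w(jk)+O\big((\log m)^2\big).
\]
Since $w$ is nonincreasing with values in $[0,1]$, the sum over $j$ equals $Qg(Q\delta)/k+O(1)$. Together with $\sum_{k\le Q}\mu(k)/k^2=6/\pi^2+O(1/Q)$, this yields
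\[
M'(\delta)=\frac{12}{\pi^2}Qg(Q\delta)+O\big((\log m)^2\big).
\]
Integrating from $0$ to $\delta$ and applying Lemma~\ref{derivative} completes the proof.
\end{proof}

\section{Error term estimation}\label{errorterm}

It remains to bound $E$, which we do by the standard method of completion. Write $e(x)=e^{2\pi ix}$, and let $\tau$ be the divisor function. We use Weil's bound in the following form~\cite[Corollary~11.12]{IK}.

\begin{theorem}[Weil/Estermann]\label{weil}
For all integers $h$, $\ell$, and $q\ge1$, the Kloosterman sum
\[
S(h,\ell;q)=\sum_{\substack{d\bmod q\\ \gcd(d,q)=1}}e\bigg(\frac{hd+\ell\overline d}q\bigg)
\]
satisfies $|S(h,\ell;q)|\le\tau(q)\sqrt{q\gcd(h,\ell,q)}$.
\end{theorem}

\begin{prop}\label{sawtooth}
We have $E\ll m^{3/2}(\log m)^3$.
\end{prop}

\begin{proof}
Fix $q\in[Q]$, and let $E_q$ be the inner sum in the definition of $E$. Consider two functions on $\Z/q\Z$. The first is $f(x)=\psi((x+\frac12)/q)$. The second is the indicator function $\chi$ of the residues of the integers $d$ with $Q<d\le Q+q$ and $d<1/\delta_0$. Define $\widehat f(k)=\frac1q\sum_{x\bmod q}f(x)e(-kx/q)$ for $-q/2<k\le q/2$, and define $\widehat\chi$ likewise.

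For $0\le x<q$ we have $f(x)=(2x+1-q)/(2q)$, so $\widehat f(0)=0$. Also $|\widehat\chi(0)|\le1$. For $k\ne0$, summing geometric series gives
\[
|\widehat f(k)|=\frac1{q\,|e(k/q)-1|}\le\frac1{4|k|}
\qquad\text{and}\qquad
|\widehat\chi(k)|\le\frac2{q\,|e(k/q)-1|}\le\frac1{2|k|}.
\]
By Fourier inversion,
\[
E_q=\sum_{\substack{d\bmod q\\ \gcd(d,q)=1}}\chi(d)f(n-1-p\overline d)
=\sum_h\sum_{k\ne0}\widehat\chi(h)\widehat f(k)\,e\bigg(\frac{k(n-1)}q\bigg)S(h,-kp;q).
\]
Since $q<p$, we have $\gcd(h,kp,q)\le\gcd(k,q)$. Theorem~\ref{weil} and the estimate $\sum_h|\widehat\chi(h)|\ll\log m$ now give
\[
E_q\ll\sqrt m\,(\log m)\,\tau(q)\sum_{k=1}^Q\frac{\sqrt{\gcd(k,q)}}k.
\]
To sum over $q$, write $q=cr$ and $k=cs$ with $c=\gcd(k,q)$. From $\tau(cr)\le\tau(c)\tau(r)$ and $\sum_{r\le x}\tau(r)\ll x\log2x$ we obtain
\[
E\ll\sqrt m\,\log m\sum_{c\le Q}\frac{\tau(c)}{\sqrt c}\sum_{r\le Q/c}\tau(r)\sum_{s\le Q}\frac1s
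\ll m^{3/2}(\log m)^3\sum_{c=1}^\infty\frac{\tau(c)}{c^{3/2}},
\]
and the last series converges.
\end{proof}

\end{document}
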